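\documentclass[11pt]{amsart}
\usepackage{amssymb,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Optimal bounds for $f'(u^\ast)$ near singularities]{Optimal bounds for $f'(u^\ast)$ near the singularities of extremal solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u^\ast$ be the extremal solution of $-\Delta u=\lambda f(u)$ with zero Dirichlet data in a smooth bounded domain of $\R^N$, where $f$ is positive, nondecreasing, convex and superlinear. Brezis and V\'azquez asked whether $f'(u^\ast)$ behaves like $C/|x-a|^2$ near a singular point $a$. We prove that the upper limit of $|x-a|^2\lambda^\ast f'(u^\ast)$ is at least $2(N-2)$ in every domain, which is optimal. For $N=10$ we show that every interior singular point is isolated and that this upper limit is finite. For each $N\geq 11$ it can be infinite, even at an isolated singularity and with $f(u)=e^u$. In the ball, and at interior points of arbitrary domains when $N=10$, we find all the possible pairs of lower and upper limits.
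\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega\subset\R^N$ be a smooth bounded domain and $\lambda>0$. We deal with the problem
$$
\left\{
\begin{array}{ll}
-\Delta u=\lambda f(u)\ \ \ \ & \mbox{ in } \Omega ,\\
u>0 & \mbox{ in } \Omega ,\\
u=0  & \mbox{ on } \partial\Omega ,
\end{array}
\right. \eqno{(P_\lambda)}
$$
under the hypothesis
\begin{equation}\label{hyp}
f\in C^1([0,\infty)) \mbox{ is nondecreasing and convex},\quad f(0)>0,\quad \lim_{t\to\infty}\frac{f(t)}{t}=\infty .
\end{equation}
Classical solutions exist for $\lambda$ below a finite threshold $\lambda^\ast$. The minimal ones, $u_\lambda$, increase with $\lambda$, and their pointwise limit $u^\ast$ as $\lambda\uparrow\lambda^\ast$ is the extremal solution (see \cite{BV,Dup}). Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS} proved that $u^\ast$ is bounded if $N\leq 9$. If $N\geq10$, $\Omega=B_1$ and $f(u)=e^u$, then $u^\ast=-2\log|x|$ and $\lambda^\ast=2(N-2)$ (see \cite{JL}).

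We call $a\in\overline\Omega$ a singular point if $u^\ast$ is unbounded in every neighborhood of $a$. Setting $V=\lambda^\ast f'(u^\ast)$, with $f'(\infty)=\infty$, we attach to such a point the numbers
$$C_1=\liminf_{x\to a}|x-a|^2V(x),\qquad C_2=\limsup_{x\to a}|x-a|^2V(x).$$
Brezis and V\'azquez \cite[Open problem 5]{BV} asked whether $V$ looks like $C/|x-a|^2$ near $a$. Brezis \cite[Open problem 4]{Bre} raised the question again for isolated singularities.

Villegas \cite{V} studied the case $\Omega=B_1$. He proved that
\begin{equation}\label{vil}
2(N-2)\leq C_2\leq\lambda_1(B_1),
\end{equation}
where $\lambda_1(B_1)$ is the first Dirichlet eigenvalue. He also showed that every pair with $0\leq C_1\leq C_2$ and $2(N-2)\leq C_2\leq H:=(N-2)^2/4$ occurs for some $f$. In particular $C_1$ may vanish, so the question is really about $C_2$. For general domains, Figalli and Franceschini \cite{FF} recently proved that, at an interior singular point, $\limsup_{r\to0}r^{2-N}\int_{B_r(a)}V$ lies between two positive dimensional constants. This gives $C_2\geq\eps(N)$ for an unspecified $\eps(N)>0$, and it gives no upper bound for $C_2$.

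Here we decide what remains of \eqref{vil} without symmetry, and we find its sharp form. The lower bound holds unchanged.

\begin{theorem}\label{lower}
Let $N\geq10$, let $\Omega$ be any smooth bounded domain and let $f$ satisfy \eqref{hyp}. Then $C_2\geq 2(N-2)$ at every singular point $a\in\overline\Omega$.
\end{theorem}

Equality holds for $-2\log|x|$. In fact, by a result of Peng, Tao and Zou \cite{PTZ}, it is attained in every smooth bounded convex domain for a suitable $f$.

The upper bound depends on the dimension. For $N=10$ it comes from the following asymptotic symmetry.

\begin{theorem}\label{ten}
Let $N=10$, let $\Omega$ be any smooth bounded domain and let $f$ satisfy \eqref{hyp}. Then every singular point $a\in\Omega$ is isolated. Moreover, for each $\gamma\in(0,1)$ there is $r_\gamma>0$ such that
\begin{equation}\label{round}
u^\ast(x)\leq u^\ast(x')\quad\mbox{whenever }\ |x'-a|<\gamma|x-a|\ \mbox{ and }\ |x-a|<r_\gamma .
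\end{equation}
\end{theorem}

For $f(u)=e^u$ the singular set has dimension at most $N-10$, as shown by Wang \cite{W}. See \cite{PZ} for fractional equations with asymptotically exponential or power nonlinearities. These results use monotonicity formulas, which are not available for general $f$. Under \eqref{hyp} alone, the best bound we know of is that the interior singular set has zero $\mathcal H^{N-2}$ measure; see \cite{FF}, which also contains better bounds under further assumptions on $f$.

Let us say that a function $W\geq0$ is \emph{admissible} if $\int W\xi^2\leq\int|\nabla\xi|^2$ for all $\xi\in C_c^\infty(\R^N)$. For $0\leq C\leq H$ we define
$$\Lambda(C)=\max\left\{K\geq0:\ \max\{C|x|^{-2},K\mathbf 1_{B_1}\}\mbox{ is admissible}\right\}.$$
The function $\Lambda$ is nonincreasing. Since Hardy's inequality in $\R^N$ cannot be improved, $\Lambda(H)=H$. We will see that $\Lambda(0)=j_{N/2-2}^2$, where $j_\nu$ is the first positive zero of the Bessel function $J_\nu$.

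\begin{theorem}\label{range}
Let $f$ satisfy \eqref{hyp} and let $a\in\Omega$ be a singular point. Suppose either that $N\geq10$ and $\Omega=B_1$, or that $N=10$ and $\Omega$ is arbitrary. Then
\begin{equation}\label{pairs}
0\leq C_1\leq H,\qquad \max\{C_1,2(N-2)\}\leq C_2\leq\Lambda(C_1).
\end{equation}
In particular $C_2\leq j_{N/2-2}^2$. Conversely, for each $N\geq10$, every pair satisfying \eqref{pairs} is attained in $B_1$ for some $f$ satisfying \eqref{hyp}.
\end{theorem}

Thus the constant $\lambda_1(B_1)=j_{N/2-1}^2$ in \eqref{vil} is never attained, and the optimal one is the first eigenvalue of the unit ball of $\R^{N-2}$. In all the remaining dimensions the upper bound fails for general domains.

\begin{theorem}\label{eleven}
Let $N\geq11$, $k>0$ and $f(u)=e^u$. There is a smooth bounded domain $\Omega\ni0$ such that $u^\ast\in C^\infty(\overline\Omega\setminus\{0\})$, $u^\ast(x)\to\infty$ as $x\to0$, and
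$$\limsup_{x\to0}|x|^kf'(u^\ast(x))=\infty .$$
\end{theorem}

Consequently, among the dimensions $N\geq 10$, the property $0<C_2<\infty$ holds at all isolated interior singularities, for all $\Omega$ and $f$, if and only if $N=10$. The solutions of Theorem \ref{eleven} are analogues of the minimal hypersurfaces with an isolated singularity and a cylindrical tangent cone built by Sz\'ekelyhidi \cite{Sz}.

We do not decide whether singular points can lie on $\partial\Omega$ when $N=10$, nor whether the domain in Theorem \ref{eleven} can be convex. Also, Theorem \ref{lower} is a pointwise statement and does not identify the best constant in the averaged result of \cite{FF}.

\section{Proof of the main results}

We take $a=0$ and, replacing $f$ by $\lambda^\ast f$, we assume $\lambda^\ast=1$ whenever $f$ and $\Omega$ are given. We extend $f$ to $\R$ as a positive, nondecreasing, convex $C^1$ function. A solution of $-\Delta w=g(w)$ in an open set is \emph{stable} if $\int g'(w)\xi^2\leq\int|\nabla\xi|^2$ for all test functions $\xi$ in that set. Both $u_\lambda$ and $u^\ast$ are stable. We use the following known facts.

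\begin{enumerate}
\item[(a)] If $0\leq g\in C^1(\R)$ and $w\in C^2(B_1)$ is a stable solution, then $\|\nabla w\|_{L^2(B_{3/4})}\leq C(N)\|w-t\|_{L^1(B_1)}$ for all $t\in\R$. Moreover $u_\lambda\to u^\ast$ in $W^{1,2}_{\rm loc}(\Omega)$, so that this estimate also applies to rescalings of $u^\ast$ \cite[Theorems 1.2 and 4.1]{CFRS}.
\item[(b)] Under \eqref{hyp}, if $u\in W^{1,2}_0(\Omega)$ is an unbounded stable weak solution of $(P_\lambda)$, then $\lambda=\lambda^\ast$ and $u=u^\ast$ \cite[Theorem 3.1]{BV}.
\end{enumerate}

\medskip

\noindent\textbf{Proof of Theorem \ref{lower}.}
We adapt the comparison argument of \cite{V} to the maximum of $u_\lambda$ on spheres. Suppose that $V\leq\mu/|x|^2$ in $\Omega\cap\overline{B_R}\setminus\{0\}$, where $N-1<\mu<2(N-2)$ and $R$ is so small that $\partial B_r$ meets $\Omega$ for $0<r\leq R$. Let $\alpha\in(-1,0)$ solve $\alpha(\alpha+N-2)=N-1-\mu$. Fix $\lambda<1$ and extend $u_\lambda$ by zero, so that $-\Delta u_\lambda\leq\lambda f(u_\lambda)$ in $\mathcal D'(\R^N)$. Put
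$$M(r)=\max_{\partial B_r}u_\lambda,\qquad h=\lambda f(M),\qquad p(r)=r^{1-N}\int_0^rs^{N-1}h(s)\,ds .$$
The function $M$ is Lipschitz, and $f'(M(r))\leq\mu/r^2$.

Since $u_\lambda(x)-\int_{|x|}^Rp$ is subharmonic in $B_R$, its maximum on $\partial B_r$ is nondecreasing in $r$. That is, $-M'\leq p$ a.e. Hence
$$p''+\frac{N-1}{r}p'-\frac{N-1}{r^2}p=h'=\lambda f'(M)M'\geq-\frac{\mu}{r^2}p .$$
The function $r^\alpha$ satisfies this relation between the first and last terms with equality. Therefore $r^{N-1}(r^\alpha p'-\alpha r^{\alpha-1}p)$ is nondecreasing. It tends to $0$ at the origin, so $rp'\geq\alpha p$. We deduce that $p(r)\leq p(R)(r/R)^\alpha$ and that $Rh(R)=Rp'(R)+(N-1)p(R)\geq(N-1+\alpha)p(R)$. Thus, in $B_R$,
$$u_\lambda\leq M(R)+\int_0^Rp\leq M(R)+\frac{R^2f(M(R))}{(1+\alpha)(N-1+\alpha)} .$$
Finally, $M(R)$ is bounded independently of $\lambda$, because $f'(M(R))\leq\mu/R^2$ and $f'(\infty)=\infty$. So $u^\ast$ is bounded in $\Omega\cap B_R$, a contradiction. \qed

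\medskip

Theorem \ref{ten} is proved in two stages. We first find scales at which $u^\ast$ is close to a multiple of $-\log|x|$, up to a constant. We then show that closeness at one scale forces approximate radial symmetry at all smaller ones. We start with a regularity criterion in the spirit of \cite{FF}.

\begin{lemma}\label{epsreg}
There is $\eps_0=\eps_0(N)>0$ with the following property. Let $0\leq g\in C^1(\R)$ be nondecreasing and let $w$ be a classical stable solution of $-\Delta w=g(w)$ in $B_r(x_0)$. If $\fint_{B_r(x_0)}|w-t|<\eps_0$ and $r^2g(t+1)<\eps_0$ for some $t\in\R$, then $w(x_0)\leq t+1$. By approximation, the same holds for rescalings of $u^\ast$.
\end{lemma}

\begin{proof}
We may assume $x_0=0$, $r=1$ and $t=0$. Let $w_\rho$ be the mean of $w$ in $B_\rho$ and $o(\rho)=\fint_{B_\rho}|w-w_\rho|$. Testing the equation with $(w-w_\rho)_+$ times a cutoff, and using (a) and Poincar\'e's inequality, we get
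$$\int_{B_{\rho/2}}g(w)(w-w_\rho)_+\leq C\rho^{N-2}o(\rho)^2 .$$
If $w_\rho\leq1/2$, then $g(w)\leq g(1)+2g(w)(w-w_\rho)_+$. Writing $w$ in $B_{\rho/2}$ as a harmonic function plus the Green potential of $g(w)$, we obtain in this case
$$o(\theta\rho)\leq C\theta\,o(\rho)+C\theta^{-N}\left(\eps_0\rho^2+o(\rho)^2\right),\qquad0<\theta\leq1/4 .$$
Fix $\theta$ with $C\theta\leq1/4$, and recall that $|w_{\theta\rho}-w_\rho|\leq\theta^{-N}o(\rho)$. If $\eps_0$ is small, induction gives $o(\theta^i)\leq C'\eps_02^{-i}$ and $w_{\theta^i}\leq C''\eps_0\leq1/2$ for all $i\geq0$.
\end{proof}

For $N=10$ we write $x=e^s\theta$, with $\theta\in S^9$ and $r=e^s$. Given a function $w$, we set
$$E(s)=\int_{S^9}\left(3w_s^2+|\nabla_\theta w|^2\right),\qquad\mathcal E(s)=\int_s^{s+1}E,$$
$$Q(\zeta)=\int\left(\tfrac13\zeta'^2-(\zeta^2)'\right)E\,ds .$$
In the next lemma, the inequality $Q\geq0$ follows from the test function of \cite{CFRS}, and ii) corresponds to the BMO estimate of Peng, Zhang and Zhou \cite{PZZ}. The additional point is \eqref{wave}.

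\begin{lemma}\label{form}
Let $N=10$, $g\in C^1(\R)$, and let $w$ be a classical stable solution of $-\Delta w=g(w)$ in $B_R$.
\begin{enumerate}
\item[i)] If $\zeta$ is Lipschitz with compact support in $(-\infty,\log R)$, then $Q(\zeta)\geq0$. If moreover $\varphi\in C_c^\infty(\R\times S^9)$ is supported in the interior of $\{\zeta=1\}\times S^9$, then
\begin{equation}\label{wave}
\left|\iint\left(3w_s\varphi_s-\nabla_\theta w\cdot\nabla_\theta\varphi\right)ds\,d\theta\right|^2\leq4Q(\zeta)\|\varphi\|_{W^{1,2}(\R\times S^9)}^2 .
\end{equation}
\item[ii)] $\mathcal E(s)\leq C\mathcal E(s')$ whenever $s+1\leq s'\leq\log R-1$, with $C$ absolute.
\end{enumerate}
By {\rm(a)}, both statements also hold for $u^\ast$ if $\overline{B_R}\subset\Omega$.
\end{lemma}

\begin{proof}
Let $L=-\Delta-g'(w)$. The function $w_s=x\cdot\nabla w$ satisfies $Lw_s=2g(w)$, and $r^2g(w)=-(w_{ss}+8w_s+\Delta_\theta w)$. The quadratic form of $L$ at $\xi_0=r^{-4}\zeta w_s$ is therefore
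\begin{align*}
&\iint\left[(\zeta'-4\zeta)^2w_s^2-2\zeta^2w_s(w_{ss}+8w_s+\Delta_\theta w)\right]ds\,d\theta\\
&\qquad=\iint\left[\zeta'^2w_s^2-(\zeta^2)'(3w_s^2+|\nabla_\theta w|^2)\right]ds\,d\theta\leq Q(\zeta).
\end{align*}
Stability gives $Q(\zeta)\geq0$. Where $\zeta\equiv1$ we have
$$L\xi_0=r^{-6}\left(2r^2g(w)+8w_{ss}+16w_s\right)=2r^{-6}(3w_{ss}-\Delta_\theta w).$$
The Cauchy--Schwarz inequality for the nonnegative form of $L$, applied to $\xi_0$ and $r^{-4}\varphi$, now gives \eqref{wave} if $g'\geq0$, since $\int|\nabla(r^{-4}\varphi)|^2\leq16\|\varphi\|^2_{W^{1,2}}$. (We use, and claim, \eqref{wave} only for nondecreasing $g$.)

For ii), take $\zeta(\sigma)=\min\{e^{\sigma-s-1},1,(s'+1-\sigma)_+\}$. This is allowed by approximation, because $E(\sigma)=O(e^{2\sigma})$ as $\sigma\to-\infty$. We get $\frac53e^{-2}\mathcal E(s)\leq\frac73\mathcal E(s')$.
\end{proof}

\begin{proposition}\label{good}
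Let $N=10$ and let $0\in\Omega$ be a singular point. For every $\delta>0$ there are $\rho,\ell>0$ and $t\in\R$, with $\overline{B_{3\rho}}\subset\Omega$, such that $U=(u^\ast(\rho\,\cdot)-t)/\ell$ and its nonlinearity $g=\rho^2\ell^{-1}f(t+\ell\,\cdot)$ satisfy
$$\left|U+\log|x|\right|\leq\delta/2,\qquad g'(U)\leq K\qquad\mbox{in }\{1/8\leq|x|\leq3\}.$$
Here $K$ is an absolute constant.
\end{proposition}

\begin{proof}
\emph{Step 1. Choice of scales.} Let $E$, $\mathcal E$ and $Q$ refer to $u^\ast$. For an integer $T\geq4$, put
$$F(\tau)=\frac{\pi}{2T}\int_\tau^{\tau+T}\sin\frac{\pi(s-\tau)}{T}\,E(s)\,ds .$$
By Lemma \ref{form} ii), with $C$ independent of $T$,
\begin{equation}\label{FE}
\mathcal E(s)\leq CF(\tau)\ \mbox{ if }s\leq\tau-1,\qquad F(\tau)\leq C\mathcal E(s)\ \mbox{ if }s\geq\tau+T .
\end{equation}
The sequence $(1-1/T)^{-i}F(-3Ti)$, defined for large $i$, is unbounded. Otherwise $\mathcal E$ would decay exponentially at $-\infty$. Poincar\'e's inequality would then give $\fint_{B_r}|u^\ast-t|\to0$ for some $t\in\R$, and $u^\ast$ would be bounded near $0$ by Lemma \ref{epsreg}.

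Choosing a large index at which this sequence exceeds all its previous terms, we find $\tau=\tau_T\leq-T^2$ with
$$F(\tau+3T)\leq(1+2/T)F(\tau),\qquad F(\tau+6T)\leq2F(\tau).$$
Let $\zeta$ equal $\sin\frac{\pi(s-\tau)}{2T}$ on $[\tau,\tau+T]$, $1$ on $[\tau+T,\tau+3T]$, $\cos\frac{\pi(s-\tau-3T)}{2T}$ on $[\tau+3T,\tau+4T]$, and $0$ elsewhere. By \eqref{FE},
\begin{equation}\label{smallQ}
Q(\zeta)\leq F(\tau+3T)-F(\tau)+\frac{C}{T^2}\int_\tau^{\tau+4T}E\leq\frac CT\,F(\tau).
\end{equation}

\emph{Step 2. The limit.} Define $v_T=(u^\ast(e^{\tau+2T}\cdot)-t_T)/\sqrt{F(\tau)}$, where $t_T$ makes the mean of $v_T$ in $B_1$ vanish, and write $-\Delta v_T=g_T(v_T)$. By \eqref{FE}, the energies of $v_T$ satisfy $\mathcal E(s)\leq C$ for $s\leq T$ and $\mathcal E(0)\geq1/C$. Along a subsequence $T\to\infty$, we have $v_T\to v$ weakly in $W^{1,2}_{\rm loc}(\R^{10})$, strongly in $L^2_{\rm loc}$ and a.e. The limit is superharmonic, satisfies $\mathcal E\leq C$ on $\R$, and is not constant, by (a). From \eqref{wave} and \eqref{smallQ} we get
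\begin{equation}\label{wave2}
3v_{ss}=\Delta_\theta v\quad\mbox{in }\mathcal D'(\R\times S^9).
\end{equation}
Hence the spherical mean of $v$ is $\overline v=c_0-c_1s$, with $c_1\geq0$. If $c_1=0$, then $v$ is harmonic with $\fint_{B_R}|\nabla v|^2\leq CR^{-2}$, and so it is constant. Thus $c_1>0$ and $v$ is unbounded above in $B_1$.

Testing the equation shows that $g_T(v_T)$ and $g_T(v_T)(v_T)_+$ are bounded in $L^1_{\rm loc}$. Since $|\{v>t\}\cap B_1|>0$ for all $t$, the first bound shows that the functions $g_T$ are locally bounded on $\R$. A subsequence therefore converges locally uniformly to a nonnegative, nondecreasing, convex function $g_\infty$. The second bound gives uniform integrability of $g_T(v_T)$, so $-\Delta v=g_\infty(v)$.

\emph{Step 3. The limit is radial.} Combining this equation with \eqref{wave2}, we see that for a.e.\ $\theta$ the function $v(\cdot,\theta)$ is a $C^2$ solution of
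$$v_{ss}+2v_s+\tfrac14e^{2s}g_\infty(v)=0 .$$
So $e^{2s}v_s$ is nonincreasing. For a.e.\ $\theta$ we also have $\int_{-\infty}^0e^sv_s^2\,ds<\infty$, and hence $v_s\leq0$.

For two such directions, $\psi=v(\cdot,\theta)-v(\cdot,\theta')$ solves $\psi''+2\psi'+q\psi=0$, where
$$q=\tfrac14e^{2s}\int_0^1g_\infty'\big(tv(s,\theta)+(1-t)v(s,\theta')\big)\,dt\geq0$$
and $g_\infty'$ is the right derivative. By convexity $e^{-2s}q$ is nonincreasing, that is, $q'\leq2q$ in the sense of measures. Therefore the nonnegative function $\mathcal P=\psi'^2+2\psi\psi'+(2+q)\psi^2$ satisfies
$$\mathcal P'=-2\psi'^2+(q'-2q)\psi^2\leq-2\psi'^2 .$$
Let $\chi$ be a translate to $(\sigma,\sigma+1)$ of a fixed cutoff with $\int\chi^2=1$. Estimating $\int q\psi^2\chi^2$ by means of the equation for $\psi$, we obtain
$$2\int_{\sigma+1}^\infty\psi'^2\leq\int\mathcal P\chi^2\leq C\int_\sigma^{\sigma+1}(\psi^2+\psi'^2).$$
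By Poincar\'e's inequality on $S^9$, the integral of the last term over $(\theta,\theta')$ is at most $C\mathcal E(\sigma)\leq C$. Letting $\sigma\to-\infty$, we find $\partial_s(v-\overline v)\in L^2(\R\times S^9)$. But by \eqref{wave2} each spherical harmonic coefficient of $v-\overline v$ is a sinusoid in $s$ with nonzero frequency. Hence $v=\overline v$.

\emph{Step 4. Conclusion.} Replacing $v_T$ by $(v_T-c_0)/c_1$, we may assume $v=-\log|x|$, and then $g_\infty(t)=8e^{2t}$. Lemma \ref{epsreg}, applied in small balls, shows that $v_T$ is bounded above on each compact subset of $\R^{10}\setminus\{0\}$, uniformly for large $T$. Then $\Delta v_T$ is bounded there too, and $v_T\to v$ locally uniformly in $\R^{10}\setminus\{0\}$. As $g_T'(v_T)\leq g_T(v_T+1)$, we can take $U=v_T$ with $T$ large.
\end{proof}

The idea of the next result is that convexity of $g$ makes the level sets rounder as one moves inward. A related effect, for the Hessian at a maximum point, is used in \cite[Section 2]{PTZ}.

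\begin{proposition}\label{prop}
Let $N=10$ and $K>0$. There is $\delta_0>0$ such that the following holds for $0<\delta\leq\delta_0$. Let $g\in C^1(\R)$ be positive, nondecreasing and convex, and let $U\in C^2(B_3)$ be a stable solution of $-\Delta U=g(U)$ with
$$\left|U+\log|x|\right|\leq\delta,\qquad g'(U)\leq K\qquad\mbox{in }\{1/4\leq|x|\leq2\}.$$
Then there is a point $p$, with $|p|\leq\sqrt\delta$, such that $U(x)\leq U(x')$ whenever $|x'-p|\leq(1-4\sqrt\delta)|x-p|$ and $|x-p|\leq3/4$.
\end{proposition}

\begin{proof}
Put $\eta=\sqrt\delta$, $\gamma=1-4\eta$ and $R=3/4$. The constants $C$ depend only on $K$.

\emph{Step 1. A continuity argument.} The operator $L=-\Delta-g'(U)$ has positive first eigenvalue in $B_2$. For $0\leq\sigma\leq1$, let $w^\sigma$ solve $-\Delta w=g(w)$ in $B_1$ with boundary values $(1-\sigma)U-\sigma\delta$. We obtain it by monotone iteration from the subsolution $-\delta$, with $U$ as a supersolution. Since $g'$ is nondecreasing, $w^\sigma$ is stable and is the only solution below $U$ with these boundary values. Hence $w^0=U$, $w^1$ is radial, and $\sigma\mapsto w^\sigma$ is continuous in $C^2_{\rm loc}(B_1)$.

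By convexity $L(U-w^\sigma)\leq0$. We compare $U-w^\sigma$ with a positive solution of $LZ=0$ in $B_2$, and apply Harnack's inequality to $Z$ in the annulus. This gives
\begin{equation}\label{outer}
\left|w^\sigma+\log|x|\right|\leq C\delta\quad\mbox{in }\{1/3\leq|x|\leq1\}.
\end{equation}

Given $w=w^\sigma$ and a point $p$, let $r=|x-p|$. We denote by a bar the mean over $\partial B_r(p)$, and by $\|\cdot\|$ the associated $L^2$ norm. Set $\omega=-\overline w{}'>0$ and $\psi=w-\overline w$, and consider the condition
$$|p|\leq\eps\quad\mbox{and}\quad|\nabla\psi|\leq\eps\,\omega\ \mbox{ for }0<r\leq R.\eqno{(\ast)_\eps}$$
We claim that $(\ast)_\eta$ implies $(\ast)_{C\delta}$, and hence $(\ast)_{\eta/2}$ if $\delta_0$ is small.

Assume the claim. The set of $\sigma$ for which $(\ast)_\eta$ holds with some $p$ is closed and contains $1$. It is also open. Indeed, under $(\ast)_{\eta/2}$ the point $p$ is a nondegenerate critical point of $w$, so it persists for nearby $\sigma$. With this choice of center, $\nabla\psi/r$ and $\omega/r$ vary continuously in the uniform norm, and $\omega/r$ is bounded away from zero. Thus $(\ast)_\eta$ holds for $U$, and the proposition follows from \eqref{Mm} below. In the remaining steps we assume $(\ast)_\eta$ and prove the claim.

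\emph{Step 2. First consequences.} Let $M(r)$ and $m(r)$ be the maximum and the minimum of $w$ on $\partial B_r(p)$. Put
$$\Psi_+=g'(M),\qquad\Psi_-=g'(m),\qquad b=r\omega .$$
For $r\leq R$ we have $w_r\leq-(1-\eta)\omega<0$ and $|\psi|\leq M-m\leq\pi\eta b$. In particular $\Psi_\pm$ are nonincreasing. The function $h=\overline{g(w)}=\omega'+9\omega/r$ is positive, and $-h'=\overline{g'(w)(-w_r)}$. Hence
\begin{equation}\label{omega}
-\Delta\omega+\frac9{r^2}\omega=-h'=\Phi\omega,\qquad\Psi_-\leq\Phi\leq\Psi_+ .
\end{equation}
Moreover,
$$G:=\frac\omega r-\omega'=r^{-10}\int_0^rs^{10}\Phi\omega\,ds\geq0 .$$
So $r^9\omega$ is increasing and $\omega/r$ is nonincreasing. In particular, the values of $b$ at comparable radii are comparable. Using $\omega(s)\geq s\omega(r)/r$ for $s\leq r$, we get $G\geq\Psi_-b/12$. A direct computation from \eqref{omega} then gives
\begin{equation}\label{bsuper}
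-\Delta b+\frac{20}{r^2}b=\Phi b+2G\geq\frac76\Psi_-b .
\end{equation}
Similarly, $m(\gamma r)-m(r)\geq\frac12(1-\eta)(1-\gamma^2)b(r)\geq\pi\eta b(r)$. Therefore
\begin{equation}\label{Mm}
M(r)\leq m(\gamma r),\qquad\Psi_+(r)\leq\Psi_-(\gamma r)\leq Cr^{-2}\qquad(0<r\leq R).
\end{equation}
The last bound follows from stability in $B_{\gamma r}(p)$, where $g'(w)\geq\Psi_-(\gamma r)$.

Next, $E(\log r)$, computed with center $p$, is comparable to $b(r)^2$. So Lemma \ref{form} ii) gives
\begin{equation}\label{bmon}
b(s)\leq Cb(r)\quad\mbox{for }0<s\leq r\leq R.
\end{equation}
By \eqref{outer} we also have $1/C\leq b(R)\leq C$. Finally, writing $g(w)-g(\overline w)=\kappa\psi$,
\begin{equation}\label{psi}
-\Delta\psi=\kappa\psi-\overline{\kappa\psi},\qquad\Psi_-\leq\kappa\leq\Psi_+ .
\end{equation}
We split $\psi=\psi_1+\psi_2$, where $\psi_1$ contains the spherical harmonics of degree one and $\psi_2$ those of degree at least two.

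\emph{Step 3. Degree one.} Let $Y$ be a normalized spherical harmonic of degree one and $z(r)=\overline{\psi Y}$. By \eqref{psi} and \eqref{Mm},
$$\left|-\Delta z+\frac9{r^2}z-\Phi z\right|\leq\pi\eta\big(\Psi_-(\gamma r)-\Psi_-(r)\big)b .$$
We multiply by $r^9\omega$ and integrate from $0$. Using \eqref{omega}, \eqref{bmon} and \eqref{Mm}, we get
\begin{align*}
r^7b^2\left|(z/\omega)'\right|&\leq C\eta\,b(r)^2\int_0^r\big(\Psi_-(\gamma s)-\Psi_-(s)\big)s^8\,ds\\
&\leq C\eta\,b(r)^2(\gamma^{-9}-1)\int_0^r\Psi_-s^8\,ds\leq C\eta^2r^7b(r)^2 .
\end{align*}
Since $|z/\omega|\leq\pi\eta r\to0$ as $r\to0$, we conclude that $\|\psi_1\|\leq C\delta b$ for $r\leq R$.

By \eqref{outer} and $|p|^2\leq\delta$, we have $w(p+r\theta)=-\log r-p\cdot\theta/r+O(\delta)$ for $1/2\leq r\leq9/10$. The bound on $\psi_1$ at $r=R$ now yields
\begin{equation}\label{outer2}
|p|\leq C\delta,\qquad|\psi|\leq C\delta\ \mbox{ for }1/2\leq r\leq9/10 .
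\end{equation}

\emph{Step 4. Higher degrees.} Let $A(r)=\|\psi_2\|$. The eigenvalues of $-\Delta_\theta$ in degrees at least two are at least $20$. Multiplying \eqref{psi} by $\psi_2$ and averaging, we obtain, wherever $A>0$,
$$-\Delta A+\frac{20}{r^2}A\leq\Psi_+\|\psi\|\leq\Psi_+(A+C\delta b).$$
On the other hand, by \eqref{bsuper} and \eqref{Mm}, the function $\tilde b(r)=b(\gamma r)$ satisfies
$$-\Delta\tilde b+\frac{20}{r^2}\tilde b\geq\frac76\gamma^2\Psi_-(\gamma r)\tilde b\geq\frac98\Psi_+\tilde b .$$
Hence $y=A/\tilde b$ satisfies $(r^9\tilde b^2y')'\geq r^9\Psi_+\tilde b^2(y/8-C\delta)$ wherever $y>0$. By \eqref{outer2}, we can choose $C_0$ so that $y(R)<C_0\delta$ and the right-hand side is nonnegative where $y>C_0\delta$.

Suppose that $y$ exceeds $C_0\delta$ somewhere. Then there is $r_1$ with $y(r_1)>C_0\delta$ and $y'(r_1)<0$. It follows that $r^9\tilde b^2y'$ stays below a negative constant in $(0,r_1)$, so $y\to\infty$ as $r\to0$. This contradicts $y\leq C\eta$.

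We have shown that $\|\psi\|\leq C\delta b$ for $r\leq R$. In \eqref{psi} we have $0\leq\kappa\leq Cr^{-2}$ for all $r\leq9/10$, by \eqref{Mm} and the bound $g'(w)\leq g'(U)\leq K$ in the annulus. Together with \eqref{outer2}, interior estimates on annuli give $|\nabla\psi|\leq C\delta\omega$ for $r\leq R$. This proves the claim.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{ten}.}
Take $\delta\leq\delta_0$ with $1-4\sqrt\delta>\gamma$, and let $U$ be given by Proposition \ref{good}. The corresponding rescalings $U_\lambda$ of $u_\lambda$ increase to $U$. They converge uniformly in $\{1/4\leq|x|\leq2\}$, because their Laplacians are bounded in a larger annulus. So Proposition \ref{prop} applies to $U_\lambda$ for $\lambda$ near $1$. Passing to the limit along a subsequence, we find $p$ with $|p|\leq\sqrt\delta$ such that
$$U(x)\leq U(x')\quad\mbox{if }|x'-p|<\gamma|x-p|\mbox{ and }|x-p|<3/4 .$$
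Since $U$ is finite a.e., it is locally bounded in $B_{3/4}(p)\setminus\{p\}$. As $0$ is singular, we must have $p=0$. Both assertions follow. \qed

\medskip

\noindent\textbf{Proof of Theorem \ref{range}.}
\emph{Necessity.} In both cases \eqref{round} holds: for the ball $u^\ast$ is radially decreasing and $a=0$, and for $N=10$ we use Theorem \ref{ten}. Choose $x_j\to0$ with $|x_j|^2V(x_j)\to C_2$. If $0<|x|<1$, then $V(|x_j|x)\geq V(x_j)$ for large $j$. Hence
$$\liminf_{j\to\infty}|x_j|^2V(|x_j|x)\geq W(x):=\max\{C_1|x|^{-2},C_2\mathbf 1_{B_1}(x)\}\quad\mbox{for }x\neq0 .$$
By stability and Fatou's lemma, $W$ is admissible. So $C_1\leq H$ and $C_2\leq\Lambda(C_1)$, and Theorem \ref{lower} completes \eqref{pairs}.

To compute $\Lambda(0)$, we minimize the Dirichlet integral outside $B_1$. This shows that $\Lambda(0)$ is the first eigenvalue $K$ of $-\Delta$ in $B_1$ with the Robin condition $\xi_r+(N-2)\xi=0$. The eigenfunction is $r^{-\nu}J_\nu(\sqrt Kr)$, with $\nu=N/2-1$. Since $(t^\nu J_\nu)'=t^\nu J_{\nu-1}$, the boundary condition reads $J_{\nu-1}(\sqrt K)=0$. Thus $\Lambda(0)=j_{N/2-2}^2$.

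\emph{Sufficiency.} The pairs with $C_2\leq H$ are attained by \cite[Theorem 1.3]{V}. So let $H<C_2\leq\Lambda(C_1)$, which forces $C_1<H$. As in \cite{V}, we first prescribe the potential and then recover $f$. The new difficulty is that the potential must exceed $H/r^2$ at infinitely many scales and still be admissible.

Take $\sigma_j\in(0,1)$ with $\sigma_j\uparrow1$, and put $2\eps_j=(1-\sigma_j)(H-C_1)$. Let $\chi_j$ be continuous and nonincreasing, equal to $1$ on $[0,\sigma_j]$ and to $0$ on $[1,\infty)$. The function $S_j=\max\{C_1r^{-2},\sigma_jC_2\chi_j\}$ is at most $\sigma_jW+(1-\sigma_j)C_1r^{-2}$, where $W$ is as above. Since $W$ is admissible, Hardy's inequality gives
\begin{equation}\label{strict}
\int\left(|\nabla\xi|^2-S_j\xi^2\right)\geq2\eps_j\int\frac{\xi^2}{r^2} .
\end{equation}
Choose $\kappa_j\in(0,1)$ with $C_2\kappa_j^2\leq\eps_j$ and $\pi^2/(4\log^2\kappa_j)\leq\eps_j$. Starting from $A_0=1$, define
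$$\rho_j=\kappa_j^2A_{j-1},\qquad D_j=\tfrac12\kappa_j^2\rho_j,\qquad A_j=D_j\exp(-1-D_j^{-2}),$$
$$\Psi(r)=\sup_{j\geq1}\,\max\left\{\rho_j^{-2}S_j(r/\rho_j),\ \frac{2(N-2)}{\max\{r,A_j\}^2}\min\{1,(2-r/D_j)_+\}\right\}.$$
This function is continuous, nonincreasing and unbounded on $(0,\infty)$, and $C_1\leq r^2\Psi\leq C_2$. Consider the intervals
$$J_j=[\kappa_j^2\rho_j,\rho_j/\kappa_j],\qquad J_j'=(\kappa_j\rho_j,\rho_j),$$
and let $I_j=J_j\setminus J_j'$. The choice of $\kappa_j$ gives the following three bounds:
\begin{itemize}
\item $\Psi\leq\rho_j^{-2}S_j(r/\rho_j)+\eps_jr^{-2}$ on $J_j$;
\item $r^2\Psi\leq C_1+\eps_j\leq H-\eps_j$ on $I_j$;
\item $r^2\Psi\leq H$ outside $\bigcup_jJ_j'$.
\end{itemize}
Also $r^2\Psi\geq\sigma_j^3C_2$ at $r=\sigma_j\rho_j$. So the lower and upper limits of $r^2\Psi$ at $0$ are $C_1$ and $C_2$.

Let us check that $\Psi$ is admissible. Let $\vartheta(r)$ be continuous, equal to $\pi/2$ on each $J_j'$, equal to $0$ outside $\bigcup_jJ_j$, and affine in $\log r$ on both components of $I_j$. Then $r^2\vartheta'^2\leq\eps_j$ on $I_j$. Write $\mathcal Q(\xi)=\int(|\nabla\xi|^2-\Psi\xi^2)$. For $\xi\in C_c^\infty(\R^N\setminus\{0\})$,
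$$\mathcal Q(\xi)=\mathcal Q(\xi\cos\vartheta)+\sum_j\mathcal Q(\mathbf 1_{J_j}\xi\sin\vartheta)-\int\vartheta'^2\xi^2 .$$
By Hardy's inequality, the first term is at least $\sum_j\eps_j\int_{\{r\in I_j\}}r^{-2}\xi^2\cos^2\vartheta$. By \eqref{strict}, the second is at least the same expression with $\sin^2\vartheta$ in place of $\cos^2\vartheta$. Hence $\mathcal Q(\xi)\geq0$, and density gives admissibility.

We now use \cite[Proposition 2.1]{V}. It applies to radial potentials $\Psi$ with $r^2|\Psi|$ bounded and $\mathcal Q\geq0$ on $C_c^\infty(B_1)$. It states that the problem
$$-\Delta\omega=\left(\Psi-\frac{N-1}{r^2}\right)\omega\ \mbox{ in }B_1,\qquad\omega=1\ \mbox{ on }\partial B_1,$$
has a unique solution in $W^{1,2}(B_1)$, which is radial, positive away from the origin, and nondecreasing with respect to $\Psi$. Comparison with $\Psi=0$ gives $\omega\geq r$.

On $[A_j,D_j]$ we have $\Psi\geq2(N-2)/r^2$, and $r^{-1}$ and $r^{3-N}$ solve the equation with this smaller potential. The maximum principle gives $\omega\geq D_j^2(r^{-1}-A_j^{N-4}r^{3-N})$ on that interval. Therefore $\int_{A_j}^{D_j}\omega\,dr\geq1$ for all $j$.

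It follows that $u(r)=\int_r^1\omega$ is unbounded and belongs to $W^{2,2}(B_1)\cap W_0^{1,2}(B_1)$. Define $f$ by $f(u(r))=-\Delta u=\omega'+(N-1)\omega/r$. Differentiation gives $f'(u)=\Psi$. So $f$ is $C^1$, nondecreasing, convex and superlinear, and $u$ is stable. Applying $\mathcal Q\geq0$ to $\omega$, extended by $r^{2-N}$ outside $B_1$, we get
$$\omega'(1)=\int_0^1\left(\omega'^2+\frac{N-1}{r^2}\omega^2-\Psi\omega^2\right)r^{N-1}dr\geq-(N-2).$$
Hence $f(0)=\omega'(1)+N-1\geq1$. By (b), $\lambda^\ast=1$ and $u^\ast=u$. \qed

\medskip

For Theorem \ref{eleven} we perturb the solution $\log(16/|x|^2)$ of $-\Delta u=e^u$ in $\R^{10}\times\R^m$, where $m=N-10\geq1$. We write $z=(x,y)$, $r=|x|$ and $\rho=|z|$. Functions of $(r,|y|)$ are called invariant, and we regard them also as functions on $\R^n=\R^2\times\R^m$. Since $\Delta_N(r^{-4}\phi)=r^{-4}(\Delta_n\phi-16r^{-2}\phi)$ for invariant $\phi$, the function
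\begin{equation}\label{ansatz}
u=\log(16/r^2)-r^{-4}\phi
\end{equation}
solves $-\Delta_Nu=e^u$ in $\{r>0\}$ exactly when
\begin{equation}\label{phi}
\Delta_n\phi=16r^2q(r^{-4}\phi),\qquad q(t):=e^{-t}-1+t\geq0 .
\end{equation}

Fix an even integer $d\geq8$. The invariant homogeneous harmonic polynomials of degree $d$ in $\R^n$ form a line, since their coefficients are determined recursively by that of $|y|^d$. Let $P$ be the one with $P(0,y)=|y|^d$. Choose $\vartheta\in(0,1)$ so that $P\geq\rho^d/2$ in the cone $\mathcal C=\{r\leq\vartheta\rho\}$.

\begin{proposition}\label{cyl}
For all small $\tau>0$ there is an invariant solution $\phi$ of \eqref{phi} in $B_1\cap\{r>0\}$ such that
$$|\phi|\leq\sqrt\tau\,\rho^{d-1},\qquad\phi\geq0\mbox{ in }\mathcal C,\qquad\phi>0\mbox{ on }\partial\mathcal C\setminus\{0\}.$$
\end{proposition}

\begin{proof}
We work in $\R^n$. The constants $C$ depend only on $n$, $d$ and $\vartheta$.

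\emph{Step 1. A truncated problem.} Let $\ell=\sqrt\tau\rho^{d-1}$. Denote by $\Pi_z$ the projection of $\R$ onto $[0,\ell(z)]$ if $z\in\mathcal C$, and onto $[-\ell(z),\ell(z)]$ otherwise. For $\delta>0$ put
$$S[\phi](z)=\mathbf 1_{\{r>\delta,\ \rho<1\}}\,16r^2q\big(r^{-4}\Pi_z\phi(z)\big).$$
Let $\Gamma$ be the fundamental solution of $-\Delta$. Let $\Gamma_l(z,\zeta)$ be the term of degree $l$ in the Taylor expansion of $\Gamma(z-\zeta)$ at $z=0$. It is harmonic in $z$, and $|\Gamma_l|\leq C|z|^l|\zeta|^{2-n-l}$ for $l\leq d$. We remove the modes of low degree, as in \cite{CHS}, and consider
$$\phi(z)=\tau P(z)-\int\Big(\Gamma(z-\zeta)-\sum_{l<d}\Gamma_l(z,\zeta)\Big)S[\phi](\zeta)\,d\zeta .$$
For fixed $\delta$, the source is bounded independently of $\phi$ and vanishes near $0$. Schauder's theorem, applied to invariant functions in $C(\overline{B_1})$, gives a solution, which the formula extends to $\R^n$. Writing $S=S[\phi]$, we have $\Delta\phi=S\geq0$. Also $\phi/\rho^d$ is bounded, and $\phi=\tau P+O(\rho^{d-1})$ at infinity. We now derive bounds that do not depend on $\delta$.

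Let $\phi^\sharp=\phi_+$ in $\mathcal C$ and $\phi^\sharp=|\phi|$ outside $\mathcal C$. With $\langle t\rangle=\max\{t,1/t\}^{1/2}$, define
$$\beta(R)=\sup_{z\neq0}\frac{\phi^\sharp(z)}{\rho^d\langle\rho/R\rangle}<\infty .$$
Note that $\beta(R')\leq\langle R'/R\rangle\beta(R)$. Since $q(t)\leq t^2$ for $t\geq-1$, for small $\tau$ we have
\begin{equation}\label{Spt}
0\leq S\leq16\sqrt\tau\,(\rho/r)^6\rho^{-2}\phi^\sharp .
\end{equation}

\emph{Step 2. The source has small mass.} With $\eps=1/|\log\tau|$, we claim that
\begin{equation}\label{mass}
\int_{\{R<\rho<2R\}}S\leq C\eps\beta(R)R^{d+n-2}\quad\mbox{for all }R>0 .
\end{equation}
Let $\sigma=\tau^{1/24}<\vartheta$. The region $\{r>\sigma\rho\}$ is covered by \eqref{Spt}. In the rest, $S$ vanishes where $\phi\leq0$.

The axis $\{r=0\}$ has codimension two in $\R^n$. So there is a logarithmic cutoff $\chi$, supported in $\{R/2<\rho<4R\}$ and equal to $1$ on $\{r\leq\sigma\rho,\ R\leq\rho\leq2R\}$, with $\int|\nabla\chi|^2\leq C\eps R^{n-2}$. On its support $\phi_+\leq M:=C\beta(R)R^d$. Testing Kato's inequality $\Delta\phi_+\geq\mathbf 1_{\{\phi>0\}}S$ with $\chi^2(\phi_++M)$, we obtain
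$$M\int_{\{\phi>0\}}\chi^2S\leq\int(\phi_++M)^2|\nabla\chi|^2\leq4M^2\int|\nabla\chi|^2 .$$
This proves \eqref{mass}.

\emph{Step 3. The mode of degree $d$ dominates at every scale.} By invariance, there are numbers $\alpha(R)$ such that
$$\tau P(z)-\int_{\{|\zeta|>R\}}\Gamma_d(z,\zeta)S(\zeta)\,d\zeta=\alpha(R)P(z).$$
We have $\alpha(R)=\tau$ for $R\geq1$. Summing \eqref{mass} over dyadic annuli, we get
\begin{equation}\label{alpha}
|\alpha(R')-\alpha(R)|\leq C\eps\langle R'/R\rangle\beta(R).
\end{equation}
The difference $\phi(z)-\alpha(\rho)P(z)$ is the integral of $S$ against a kernel with the following properties:
\begin{itemize}
\item for $|\zeta|\geq2\rho$ it is $O(\rho^{d+1}|\zeta|^{1-n-d})$;
\item for $|\zeta|\leq\rho/2$ it is $O(\rho^{d-1}|\zeta|^{3-n-d})$;
\item in between it equals $-\Gamma(z-\zeta)+O(\rho^{2-n})$.
\end{itemize}
By \eqref{mass}, the $O$ terms on the annulus $|\zeta|\sim2^i\rho$ contribute at most $C2^{-|i|/2}\eps\beta(\rho)\rho^d$, for $i\in\mathbb Z$. The term $-\Gamma(z-\zeta)$ is negative. If $r\geq\vartheta\rho$, its contribution is also $O(\eps\beta(\rho)\rho^d)$: use \eqref{Spt} for $|\zeta-z|<\vartheta\rho/2$ and \eqref{mass} elsewhere. Therefore
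\begin{equation}\label{err}
\begin{aligned}
\phi-\alpha(\rho)P&\leq C\eps\beta(\rho)\rho^d&&\mbox{in }\R^n\setminus\{0\},\\
|\phi-\alpha(\rho)P|&\leq C\eps\beta(\rho)\rho^d&&\mbox{where }r\geq\vartheta\rho>0 .
\end{aligned}
\end{equation}

From \eqref{alpha} and \eqref{err} we get $\beta(R)\leq C|\alpha(R)|+C\eps\beta(R)$. So $\beta\leq C|\alpha|$ for small $\tau$. In particular $\beta(1)\leq C\tau$, whence
$$\phi^\sharp\leq C\tau\rho^{d-1/2}\leq\ell\quad\mbox{in }B_1 .$$
Moreover, \eqref{alpha} now gives $|\alpha(R')-\alpha(R)|\leq C\eps|\alpha(R)|$ for $R/2\leq R'\leq R$. Iterating, we find $\alpha(R)\geq\tau R^{1/2}/2$ for $R\leq1$. By \eqref{err}, $\phi\geq\alpha(\rho)\rho^d/4>0$ on $\partial\mathcal C\setminus\{0\}$.

The set $\mathcal C\cap\{\phi<0\}$ is thus open and bounded. The function $\phi$ is harmonic in it and vanishes on its boundary, so this set is empty. We conclude that $\Pi_z\phi=\phi$ in $B_1$, and that \eqref{phi} holds in $B_1\cap\{r>\delta\}$. Letting $\delta\to0$ along a subsequence and using interior estimates, we obtain the desired solution.
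\end{proof}

\noindent\textbf{Proof of Theorem \ref{eleven}.}
Take $d>2k+1$ and $\phi$ as in Proposition \ref{cyl}. Define $u$ in $B_1\subset\R^N$ by \eqref{ansatz}, and let $v=r^{-4}\phi$. We have $v\geq0$ in $\mathcal C$ and $|v|\leq C\sqrt\tau\rho^{d-5}$ outside $\mathcal C$. Hence
\begin{equation}\label{pot}
e^u=16r^{-2}e^{-v}\leq16r^{-2}+C\sqrt\tau .
\end{equation}
Since $|u|\leq Cr^{-4}$ and the axis has codimension ten in $\R^N$, a cutoff argument shows that $-\Delta u=e^u$ in $\mathcal D'(B_1)$. As $e^u\in L^2$, we have $u\in W^{2,2}_{\rm loc}(B_1)$.

For $\xi\in C_c^\infty(B_1)$, Hardy's inequality in $x$ and Poincar\'e's inequality in $y$ give
$$\int|\nabla\xi|^2\geq\int\Big(\frac{16}{r^2}+\frac{\pi^2}4\Big)\xi^2 .$$
By \eqref{pot}, $u$ is stable if $\tau$ is small.

The function $u$ is smooth off the axis. Let us see that it is also smooth near any point $(0,y)\in B_1$ with $y\neq0$. In the interior of $\mathcal C\cap B_1$ we have $-\Delta v=16r^{-2}(1-e^{-v})\geq0$, and $v>0$ on the lateral boundary. By the strong maximum principle, $v$ is bounded below by a positive constant near $(0,y)$. Thus $-\Delta v\geq8\mu r^{-2}$ there, for some $\mu\in(0,2)$. This means that $v+\mu\log r$ is superharmonic, hence locally bounded below, and so $e^u\leq Cr^{\mu-2}$. Then $u+C'r^\mu$ is subharmonic for large $C'$. Therefore $u$ is bounded above near $(0,y)$, and it is smooth there.

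We have $\fint_{B_R}|v|\leq CR^{d-5}$, so $\fint_{B_R}u\to\infty$ as $R\to0$. Since $u$ is superharmonic, it follows that $u(z)\to\infty$ as $z\to0$. At the points with $r^4=\rho^{d-1}$ we have $v\leq1$, and hence
$$e^u\geq16e^{-1}\rho^{-(d-1)/2}.$$
By the choice of $d$, this gives $\limsup_{z\to0}|z|^ke^{u(z)}=\infty$.

Finally, by Sard's theorem we can choose a regular value $t>\max_{\partial B_{1/2}}u$. Let $\Omega$ be the component of $\{u>t\}\cap B_{1/2}$ that contains $0$. It is a smooth bounded domain, and $u-t\in W_0^{1,2}(\Omega)$ is an unbounded stable solution of $(P_\lambda)$ with $f(u)=e^u$ and $\lambda=e^t$. By (b), $u^\ast=u-t$. \qed

\end{document}
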